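\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hcentering]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mi}{\hat\imath}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
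\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Lower bound on the number of subharmonic solutions for asymptotically linear Hamiltonian systems in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend to $\R^{2n}$ the count of subharmonics given in the plane by the Poincaré--Birkhoff Theorem. Consider a $T$-periodic, asymptotically linear Hamiltonian system with finitely many $T$-periodic solutions, whose Maslov indices, or mean indices, at zero and at infinity are different. Suppose that the linear system at infinity is hyperbolic, or that it has a semisimple multiplier on the unit circle and the remainder of the Hamiltonian vanishes at infinity. We prove that there are at least $cp$ geometrically distinct subharmonics of every large prime order $p$. No nondegeneracy is required of the nontrivial solutions. For a general behaviour at infinity, and under a condition on the $T$-periodic solutions, we obtain a linear bound for every nonresonant multiple of the period. If the origin is the only $T$-periodic solution, this bound is the difference of the Maslov indices, as suggested by Conley and Zehnder, up to a factor $2n+1$ that disappears in the nondegenerate case.
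\end{abstract}

\section{Introduction}

A periodically forced Hamiltonian system that turns at different speeds near the origin and near infinity is expected to have many periodic solutions. How many can be found depends on the dimension: in the plane topological methods count them, while in higher dimension variational methods have mostly given existence.

The variational theory starts with Amann and Zehnder \cite{AZ} and Conley and Zehnder \cite{CZ}. If the Maslov indices $i_0$ and $i_\infty$ of the linear systems at zero and at infinity are different, there is a nontrivial $T$-periodic solution, and generically a second one. Conley and Zehnder suggested that $\abs{i_\infty-i_0}$ should measure the number of solutions.

For one degree of freedom this was confirmed, under parity conditions, by Margheri, Rebelo and Zanolin \cite{MRZ}, and in general by Gidoni and Margheri \cite{GM}, who found at least $\abs{i_\infty-i_0}$ solutions. If their theorem is applied on $[0,kT]$, it gives a number of solutions growing linearly with $k$ as soon as the mean indices at zero and at infinity differ. This linear growth is the quantitative content of the Poincaré--Birkhoff Theorem.

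In higher dimension, Abbondandolo conjectured that an additional periodic solution forces infinitely many \cite[p.~130]{Abb}. Under a twist condition on the mean indices, infinitely many subharmonics were found by Gürel \cite{Gur}, for compactly supported perturbations of certain hyperbolic systems, by Masci \cite{Mas}, for rapidly decaying perturbations of unitary systems, and by Li \cite{Li}, for maps that are linear outside a compact set. These theorems do not estimate how many subharmonics of a given order there are.

In this paper we prove a linear lower bound in every dimension.

\medbreak
We study the system
\begin{equation}\label{eq:HS}
\dot z=JD_zH(t,z),\qquad z=(x,y)\in\R^n\times\R^n,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
\end{equation}
under the following assumptions.
\begin{enumerate}[label={\textup{(H$_\mathrm{reg}$)}},leftmargin=4em]
\item The function $H$ is $T$-periodic in $t$; the maps $H$, $D_zH$, $D_{zz}H$ are continuous, and $D_{zz}H$ is bounded.\label{c:reg}
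\end{enumerate}
\begin{enumerate}[label={\textup{(H$_0$)}},leftmargin=4em]
\item We have $D_zH(t,0)=0$, and the linearized system at the origin is $T$-nonresonant.\label{c:0}
\end{enumerate}
\begin{enumerate}[label={\textup{(H$_\infty$)}},leftmargin=4em]
\item We have $H(t,z)=\frac12\scal{\B(t)z}{z}+h(t,z)$, where $\B$ is continuous, symmetric and $T$-periodic, and $D_zh(t,z)=o(\abs z)$ as $\abs z\to\infty$, uniformly in $t$. The system $\dot z=J\B(t)z$ is $T$-nonresonant.\label{c:inf}
\end{enumerate}
Let $P$ be the monodromy matrix of $\dot z=J\B(t)z$. For part of the results we need one of two further conditions.
\begin{enumerate}[label={\textup{(H$_\mathrm{hyp}$)}},leftmargin=4em]
\item The matrix $P$ has no eigenvalue on the unit circle.\label{c:hyp}
\end{enumerate}
\begin{enumerate}[label={\textup{(H$_\mathrm{ell}$)}},leftmargin=4em]
\item There is a $P$-invariant symplectic plane on which $P$ is conjugate to a rotation, and $h(t,z)\to0$ as $\abs z\to\infty$, uniformly in $t$.\label{c:ell}
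\end{enumerate}
Such a plane exists whenever $P$ has a semisimple eigenvalue on the unit circle. Hence, if $h$ vanishes at infinity, every diagonalizable $P$ is covered.

Solutions that differ by a time shift in $T\Z$ are always identified, so we only count geometrically distinct ones. A \emph{subharmonic of order $k$} is a $kT$-periodic solution that is not $jT$-periodic for $0<j<k$. We write $i_k(0)$, $i_k(\infty)$ for the Maslov indices on $[0,kT]$, so that $i_0=i_1(0)$ and $i_\infty=i_1(\infty)$, and $\mi_0$, $\mi_\infty$ for the mean indices. Our results, stated in a more general form in Theorems~\ref{th:all} and~\ref{th:main}, give the following.

\begin{theorem*}
Assume \ref{c:reg}, \ref{c:0}, \ref{c:inf}, and suppose that \eqref{eq:HS} has finitely many $T$-periodic solutions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \ref{c:hyp} or \ref{c:ell} hold. If $i_0\ne i_\infty$, or if $\mi_0\neq\mi_\infty$, there is $c>0$ such that \eqref{eq:HS} has at least $cp$ subharmonics of order $p$, for every sufficiently large prime $p$.
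\item If $\mi_0\ne\mi_\infty$ and no nontrivial $T$-periodic solution has mean index $\mi_0$, there is $c>0$ such that \eqref{eq:HS} has at least $ck$ solutions of period $kT$, for every $k$ with $\det(I-P^k)\ne0$.
\item If the origin is the only $T$-periodic solution, and the linear systems at zero and infinity are $kT$-nonresonant, there are at least
\[
\frac{\abs{i_k(\infty)-i_k(0)}}{2n+1}
\]
nontrivial $kT$-periodic solutions. If these are nondegenerate, there are at least $\abs{i_k(\infty)-i_k(0)}$.
\end{enumerate}
\end{theorem*}

The last bound is that of \cite{GM}, and it is attained in every dimension (Remark~\ref{rem:sharp}). In all three cases the solutions are told apart by their Maslov indices, which fill an interval of integers up to the nullity. This replaces the interval of winding numbers of the planar theory.

Parts (ii) and (iii) follow from the Morse relations, once we take the trace of the time shift. The idea of separating these relations by means of the mean index is due to Benci and Fortunato \cite{BF}, who worked with second order systems.

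Part (i) is the main result. Here the origin may cancel, in the Morse relations, against another $T$-periodic solution with the same mean index, and the indices alone give no information. However, two solutions that cancel have different actions, and the difference is multiplied by $p$ under iteration. We show that such a distance in action can only be covered by a chain of subharmonics whose indices run through a number of consecutive values proportional to $p$.

The starting point is Shelukhin's proof of the Hofer--Zehnder conjecture \cite{She}, which compares Smith theory with a bound on Usher's boundary depth \cite{Ush}; see \cite{All} for a version with generating functions, and \cite{ACPS} for an application to the mean action spectrum. Under our assumptions we have no uniform bound on the boundary depth. We replace it with an approximation of the action by a family of functions, obtained in the hyperbolic case by cutting the loops into short arcs. The set of admissible cuts turns out to be highly connected, by a homotopy modelled on one of Bangert \cite{Ban}, and this is what produces the long interval of indices.

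Section~\ref{sec:index} sets up the variational framework, and Section~\ref{sec:main} contains the main theorems. In Section~\ref{sec:inf} we construct the approximations and discuss second order systems. The cases that remain open are listed in Remark~\ref{rem:open}.

\section{Index properties for linear and asymptotically linear systems}\label{sec:index}

From now on $T=1$, and \ref{c:reg}, \ref{c:inf} are always assumed.

\subsection{Index properties for linear systems}

Let $\Psi(t)$ be the fundamental matrix of a $1$-periodic linear Hamiltonian system. We denote by $i_k$ its Maslov-type index on $[0,k]$, and set $\nu_k=\dim\ker(I-\Psi(k))\le 2n$. The sign is fixed by requiring $i_1=n$ for a small positive definite Hamiltonian. The mean index is $\mi=\lim_k i_k/k$. We recall from \cite{Long} that
\begin{equation}\label{eq:bott}
k\mi-n\le i_k\le i_k+\nu_k\le k\mi+n,
\end{equation}
and that $\sgn\det(I-\Psi(1))=(-1)^{i_1-n}$ if $\nu_1=0$.

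For a $k$-periodic solution $z$ of \eqref{eq:HS}, the numbers $i_k(z)$ and $\nu_k(z)$ refer to the linearized system along $z$. We say that $z$ \emph{carries} the integer $d$ if
\[
i_k(z)\le d\le i_k(z)+\nu_k(z).
\]
A solution carries at most $2n+1$ integers, and exactly one if it is nondegenerate. This does not change under integer time shifts.

\subsection{Index properties for asymptotically linear systems}

We use the broken trajectories of Chaperon \cite{Chap}. For $s\in[0,1]$ put $H^s=\frac12\scal{\B z}{z}+sh$. Fix $N$ so large that the flow maps $\phi^s_j$ of $H^s$, from time $j/N$ to time $(j+1)/N$, satisfy $\norm{D\phi_j^s-I}\le\frac12$. A trajectory from $(x,y)$ to $(x',y')=\phi_j^s(x,y)$ is then determined by $(x',y)$. The function
\[
f^s_j(x',y)=\scal{y}{x'-x}-\int_{j/N}^{(j+1)/N}\bigl(\scal{y(t)}{\dot x(t)}-H^s(t,z(t))\bigr)\dd t
\]
is of class $C^2$, has Lipschitz gradient, and satisfies
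\begin{equation}\label{eq:gen}
x'-x=\partial_yf_j^s,\qquad y-y'=\partial_{x'}f_j^s,\qquad \partial_sf_j^s=\int_{j/N}^{(j+1)/N}h(t,z(t))\dd t .
\end{equation}
We write $f_j=f_j^1$ and $q_j=f_j^0$. The function $q_j$ is quadratic, and by Gronwall's Lemma $\nabla f_j-\nabla q_j$ is sublinear at infinity.

Let $E_k$ be the space of sequences $w=(z_j)_{j\in\Z/kN\Z}$, with $z_j=(x_j,y_j)\in\R^{2n}$. The discrete action is
\[
A_k(w)=\sum_{j\in\Z/kN\Z}\bigl[\scal{y_j}{x_{j+1}-x_j}-f_j(x_{j+1},y_j)\bigr].
\]
We denote by $Q_k$ the quadratic form obtained by replacing $f_j$ with $q_j$. The shift $(gw)_j=z_{j-N}$ generates an orthogonal action of $G=\Z/k\Z$ on $E_k$. Its fixed space is identified with $E_1$.

\begin{lemma}\label{lem:action}
The function $A_k$ is $G$-invariant and $A_k|_{E_1}=kA_1$. Its critical points are the sequences $(z(j/N))_j$, where $z$ is a $k$-periodic solution of \eqref{eq:HS}. Such a point has Morse index $nkN+i_k(z)$ and nullity $\nu_k(z)$. In the same way $Q_k$ has index $nkN+i_k(\infty)$, and it is nondegenerate if and only if $\det(I-P^k)\neq0$.
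\end{lemma}
\begin{proof}
By \eqref{eq:gen}, the equation $\nabla A_k=0$ reads $z_{j+1}=\phi^1_j(z_j)$. The Hessian is the discrete action of the linearized system, and the formula for its index is standard, cf.~\cite{RS,Maz}.
\end{proof}

We call a $C^2$ function $A$ on a Euclidean space \emph{admissible} if $\nabla A$ is Lipschitz and $\nabla A(w)=Lw+o(\abs w)$ at infinity, with $L$ symmetric and invertible. Thus $A_k$ is admissible when $\det(I-P^k)\ne0$. We write $A^a=\{A<a\}$. An admissible function has a compact critical set and satisfies the Palais--Smale condition. For $-a$ and $b$ large, the homology $H_*(A^b,A^a)$ is one-dimensional, and its degree is the index of $L$ \cite{CZ,Chang}. We refer to it as the \emph{total homology} of $A$.

\begin{lemma}\label{lem:morse}
Let $A$ be admissible and invariant under a finite orthogonal group. There is a sequence of invariant admissible Morse functions that agree with $A$ outside a fixed compact set and converge to $A$ in $C^2$. If infinitely many of them have a critical point of Morse index $e$, then $A$ has a critical point whose index $\mu$ and nullity $\nu$ satisfy $\mu\le e\le\mu+\nu$.
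\end{lemma}
\begin{proof}
Invariant Morse functions are dense \cite{Was}. We glue them to $A$ with an invariant cutoff, equal to one near the critical set. For the second claim, pass to the limit in the critical points and in the eigenvalues of their Hessians.
\end{proof}

Suppose now that the set $\Sol$ of $1$-periodic solutions is finite. For $z\in\Sol$ let $\deg(z)$ be the fixed point index of the Poincaré map at $z(0)$, and put $\deg(\infty)=\sgn\det(I-P)$. Then
\begin{equation}\label{eq:deg}
\deg(\nabla A_1,z)=(-1)^{n(N+1)}\deg(z),\qquad\sum_{z\in\Sol}\deg(z)=\deg(\infty).
\end{equation}
The first identity follows from Lemma~\ref{lem:action} if $z$ is nondegenerate, and by a perturbation of $H$ in general. The second one is the homotopy invariance of the degree.

Let $C_*(z)$ be the critical groups of $A_1$ at $z$, with rational coefficients. Up to a shift of degree, they do not depend on $N$ or on the linear symplectic coordinates \cite{Maz}. Their Euler characteristic is $\deg(\nabla A_1,z)$. We set
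\[
\mathfrak h=\sum_{z\in\Sol}\dim C_*(z).
\]
The total homology of $A_1$ is one-dimensional, of degree $nN+i_\infty$. Hence $\mathfrak h\ge1$. Moreover, $\mathfrak h\ge2$ if two solutions have nonzero degree, or if a nondegenerate solution has Maslov index different from $i_\infty$.

\section{Main results}\label{sec:main}

Throughout this section $\Sol$ is finite, and $\NN(k)$ is the number of $k$-periodic solutions of \eqref{eq:HS}.

\subsection{All multiples of the period}

\begin{lemma}\label{lem:trace}
Let $\det(I-P^k)\ne0$, and suppose that no $k$-periodic solution carries the integer $d$. Then $d\ne i_k(\infty)$ and
\begin{equation}\label{eq:trace}
\sum_{z\in\Sol,\ i_k(z)<d}\deg(z)=\begin{cases}\deg(\infty)&\text{if } i_k(\infty)<d,\\0&\text{if }i_k(\infty)>d.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Put $e=nkN+d$. A radial cutoff of $A_k-Q_k$ at a large scale creates no critical points. After this cutoff, Lemma~\ref{lem:morse} gives an invariant Morse function $F$, equal to $Q_k$ outside a compact set and with no critical point of index $e$. It is as close as we like to $A_k$ near the critical set, and its critical points are close to those of $A_k$. Then $H_e(F^b,F^a;\Q)=0$ for all $a<b$. In particular $d\ne i_k(\infty)$.

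The exact sequence of a triple of sublevel sets is equivariant and vanishes in degree $e$. Therefore the quantity
\[
\lambda(a,b)=\sum_{j<e}(-1)^j\tr\bigl(g\,|\,H_j(F^b,F^a;\Q)\bigr)
\]
is additive with respect to the interval $[a,b)$.

If $[a,b)$ contains a single critical value, the homology is a sum of lines, one for each critical point, and $g$ permutes them. Only the points of $E_1$ contribute to the trace. Let $w\in E_1$ be a critical point with negative space $V$, with $\dim V<e$. Its contribution is
\[
(-1)^{\dim V}\det(g|_V)=(-1)^{\dim (V\cap E_1)},
\]
because $g$ is orthogonal. This is the local degree of $\nabla(F|_{E_1})$ at $w$.

The critical points of $F$ in $E_1$ are exactly those of $F|_{E_1}$, and each is close to some $z\in\Sol$. Since $z$ does not carry $d$, the index of such a point is smaller than $e$ if and only if $i_k(z)<d$. By \eqref{eq:deg}, for $-a,b$ large $\lambda(a,b)$ equals $(-1)^{n(N+1)}$ times the left side of \eqref{eq:trace}. For these $a,b$ the sublevel sets of $F$ are those of $Q_k$, and the same computation for $Q_k$ gives the right side.
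\end{proof}

For $z\in\Sol$ let $\mi(z)$ be its mean index. We define
\[
\chi(s)=\sum_{z\in\Sol,\ \mi(z)<s}\deg(z)-\deg(\infty)\,\mathbf 1_{\{\mi_\infty<s\}},\qquad \ell=\meas\{s\in\R:\chi(s)\ne0\}.
\]
By \eqref{eq:deg}, $\chi$ is a step function with compact support.

\begin{theorem}\label{th:all}
Assume \ref{c:reg} and \ref{c:inf}, with $\Sol$ finite. For every $k$ with $\det(I-P^k)\ne0$ we have
\[
\NN(k)\ge\frac{k\ell}{2n+1}.
\]
If all $k$-periodic solutions are nondegenerate, then $\NN(k)\ge k\ell-2n\NN(1)$.

If moreover $\Sol=\{0\}$ and $\nu_k(0)=0$, then every integer $d\neq i_k(0)$ in the closed interval with endpoints $i_k(0)$ and $i_k(\infty)$ is carried by a nontrivial $k$-periodic solution.
\end{theorem}
\begin{proof}
The numbers $\mi(z)$, $z\in\Sol$, and $\mi_\infty$ cut out at most $\NN(1)$ bounded open intervals, and $\chi$ is constant on each. Let $(s',s'')$ be one on which $\chi\ne0$, and let $d$ be an integer with
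\begin{equation}\label{eq:window}
ks'+n<d<ks''-n.
\end{equation}
By \eqref{eq:bott}, no $z\in\Sol$ carries $d$, and $i_k(z)<d$ if and only if $\mi(z)\le s'$. The same holds at infinity. Hence \eqref{eq:trace} fails, and $d$ is carried by a $k$-periodic solution not in $\Sol$. There are at least $k(s''-s')-2n-1$ integers satisfying \eqref{eq:window}. Summing over the intervals, we find at least $k\ell-(2n+1)\NN(1)$ integers carried by solutions not in $\Sol$. Both bounds follow.

If $\Sol=\{0\}$, then $\deg(0)=\deg(\infty)=\pm1$. So \eqref{eq:trace} fails for every $d$ strictly between $i_k(0)$ and $i_k(\infty)$. The value $d=i_k(\infty)$ is also carried, by Lemma~\ref{lem:trace}.
\end{proof}

The last statement gives part (iii) of the Theorem in the Introduction. In part (ii) the function $\chi$ jumps by $\deg(0)=\pm1$ at $\mi_0$, so that $\ell>0$.

\begin{remark}[Sharpness]\label{rem:sharp}
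Let $(I,\vartheta)$ be action--angle variables in the plane. Take $H=2\pi f(I)$, where $f'$ increases from $\alpha_0$ to $\alpha_\infty$, with $f''>0$ until the value $\alpha_\infty$ is reached. Let $0<\alpha_0<\alpha_\infty<1$ be irrational. The origin is the only $1$-periodic solution. For a given $k$, the nontrivial $k$-periodic solutions fill the circles on which $f'=j/k$, and there are $\frac12\abs{i_k(\infty)-i_k(0)}$ such circles. Write $j/k=j'/k'$ in lowest terms, and add near the corresponding circle a small multiple of $\cos(k'\vartheta-2\pi j't)$, cut off in $I$. The circle is replaced by exactly two nondegenerate solutions. So there are exactly $\abs{i_k(\infty)-i_k(0)}$ nontrivial $k$-periodic solutions. Adding uncoupled irrational linear oscillators gives the same count in every dimension.
\end{remark}

\subsection{Prime multiples of the period}

We now remove the condition $\ell>0$. Let $p$ be a prime, so large that $\det(I-P^p)\neq0$. We put $G=\Z/p\Z$ and $\F=\F_p$. In this subsection chains and homology have coefficients in $\F$.

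Given an integer $m$ and a number $M$, let $\PP(M)$ be the family of subsets $\Gamma\subset\Z/p\Z$ that have at most $M$ elements and meet every set of $m$ consecutive residues. We think of $\Gamma$ as a set of cuts in a loop of length $p$. The family $\PP(M)$ is ordered by inclusion, and $G$ acts on it by $g\Gamma=\Gamma+1$. The action is free if $M<p$.

The behaviour at infinity enters only through the next statement, which is proved in Section~\ref{sec:inf}.

\begin{prop}\label{prop:approx}
Assume \ref{c:hyp} or \ref{c:ell}. For $k=1$ and for all large primes $k$ there is an invariant admissible function $\tilde A_k$ on $E_k$, which has the same critical points as $A_k$, agrees with $A_k$ near them, and satisfies $\tilde A_k|_{E_1}=k\tilde A_1$. These functions have the following property.

For every $\epsilon>0$ there are $m\ge3$ and $\beta>0$ such that, for all large primes $p$, one can associate with each $\Gamma\in\PP(2p/m)$ a continuous function $B_\Gamma\colon E_p\to\R$ and a number $c_\Gamma$ satisfying:
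\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $B_{g\Gamma}\circ g=B_\Gamma$, and $B_{\Gamma'}\le B_\Gamma$ whenever $\Gamma\subset\Gamma'$;\label{B1}
\item $\lvert B_\Gamma-\tilde A_p\rvert\le\epsilon p$, and $\abs{c_\Gamma-c_{\Gamma'}}\le2\epsilon p$ for all $\Gamma,\Gamma'$;\label{B2}
\item if $a<b$ and $c_\Gamma\notin[a,b+\beta]$, the inclusion $(B_\Gamma^b,B_\Gamma^a)\subset(B_\Gamma^{b+\beta},B_\Gamma^{a+\beta})$ induces zero in homology.\label{B3}
\end{enumerate}
\end{prop}

Property \ref{B3} says that, away from one level, no homology class of $B_\Gamma$ survives a shift by $\beta$. The essential point is that $\beta$ does not depend on $p$.

Let $W$ be a free resolution of the trivial $\F G$-module $\F$, with augmentation $\alpha\colon W\to\F$. Let $W_{\le D}$ be its part in degrees at most $D$. We denote by $\Delta(M)$ the chain complex of the order complex of $\PP(M)$, whose simplices are the chains $\sigma=(\Gamma_0\subsetneq\dots\subsetneq\Gamma_i)$. Its augmentation is also called $\alpha$.

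\begin{lemma}\label{lem:poset}
If $M\ge\lceil p/m\rceil+3D$, there is an equivariant chain map $W_{\le D}\to\Delta(M)$ preserving the augmentation.
\end{lemma}
\begin{proof}
We represent residues by $0,\dots,p-1$ and identify $p$ with $0$. Let $\Gamma_*$ be the set of multiples of $m$ in $[0,p)$. It has $\lceil p/m\rceil$ elements. For $\Gamma\in\PP(M')$ and $0\le j\le p$ put
\[
\Gamma^{(j)}=(\Gamma_*\cap[0,j))\cup(\Gamma\cap[j,p))\cup\{0,j\}.
\]
Consecutive elements of $\Gamma^{(j)}$ differ by at most $m$. The set $\Gamma\cap[0,j)$ has at least $\lfloor j/m\rfloor$ elements, while $\Gamma_*\cap[0,j)$ has $\lceil j/m\rceil$. Hence $\Gamma^{(j)}$ has at most $M'+2$ elements. The set $\Gamma^{(j)}\cup\Gamma^{(j+1)}=\Gamma^{(j)}\cup\{j+1\}$ has at most $M'+3$. In the sequence
\[
\Gamma\subset\Gamma^{(0)}\subset\Gamma^{(0)}\cup\Gamma^{(1)}\supset\Gamma^{(1)}\subset\Gamma^{(1)}\cup\Gamma^{(2)}\supset\dots\supset\Gamma^{(p)}=\Gamma_*
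\]
each term is an order-preserving function of $\Gamma$. Comparable order-preserving maps are homotopic on order complexes. So the inclusion $\PP(M')\subset\PP(M'+3)$ is null-homotopic.

We now map $W_i$ into $\Delta(\lceil p/m\rceil+3i)$, by induction on $i$. In degree zero we use the vertex $\Gamma_*$. In degree $i\geq1$, the boundary of a basis element has already been sent to a reduced cycle, which bounds after the next inclusion.
\end{proof}

\begin{lemma}\label{lem:null}
Let $B_\Gamma$, $c_\Gamma$, for $\Gamma\in\PP(M)$, satisfy \ref{B1} and \ref{B3}, with $\lceil p/m\rceil+3D\le M<p$. Let $F$ be an invariant function with $\abs{B_\Gamma-F}\le\eta$ for all $\Gamma$. Suppose that $a<b$, that $s\ge2\eta+(D+1)\beta$, and that no $c_\Gamma$ lies in $[a,b+s]$. Consider the map of singular chain complexes
\[
\iota\colon C=C_*(F^b,F^a)\longrightarrow C'=C_*(F^{b+s},F^{a+s})
\]
induced by inclusion. Then $\alpha\otimes\iota\colon W_{\le D}\otimes C\to C'$ is equivariantly null-homotopic.
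\end{lemma}
\begin{proof}
By Lemma~\ref{lem:poset}, we may replace $W_{\le D}$ with the part of $\Delta(M)$ in degrees at most $D$. Put
\[
C^i_\Gamma=C_*\bigl(B_\Gamma^{b+\eta+i\beta},B_\Gamma^{a+\eta+i\beta}\bigr),\qquad 0\le i\le D+1 .
\]
Inclusions give compatible chain maps $C\to C^0_\Gamma$ and $C^{D+1}_\Gamma\to C'$, as well as $C^i_\Gamma\to C^{i'}_{\Gamma'}$ for $i\le i'$ and $\Gamma\subset\Gamma'$. We omit them from the notation. By \ref{B3}, the map $C^i_\Gamma\to C^{i+1}_\Gamma$ is zero in homology.

For each simplex $\sigma=(\Gamma_0\subsetneq\dots\subsetneq\Gamma_i)$ with $i\le D$ we construct a linear map $\Theta_\sigma\colon C\to C^{i+1}_{\Gamma_i}$ of degree $i+1$, such that
\begin{equation}\label{eq:homotopy}
\partial\Theta_\sigma(\xi)+(-1)^i\Theta_\sigma(\partial\xi)=\alpha(\sigma)\xi-\Theta_{\partial\sigma}(\xi).
\end{equation}
Suppose this has been done in dimensions less than $i$. The right side of \eqref{eq:homotopy} defines a map $\Upsilon\colon C\to C^i_{\Gamma_i}$, and \eqref{eq:homotopy} for the faces of $\sigma$ gives $\partial\Upsilon=(-1)^i\Upsilon\partial$. As a map into $C^{i+1}_{\Gamma_i}$, it is zero in homology. Since $\F$ is a field, it is null-homotopic, and this defines $\Theta_\sigma$.

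We make this choice for one simplex in each orbit and put $\Theta_{g\sigma}=g\Theta_\sigma g^{-1}$. This is consistent, since $G$ acts freely on the simplices. The required homotopy is $\sigma\otimes\xi\mapsto\Theta_\sigma(\xi)\in C'$.
\end{proof}

The next lemma turns such a homotopy into a count of indices.

\begin{lemma}\label{lem:indices}
Let $F$ be an invariant admissible Morse function on $E_p$, let $a<a+s<b$ and $D\ge1$, and define $\iota\colon C\to C'$ as above. Suppose that:
\begin{enumerate}[label=\textup{\roman*)}]
\item no critical point of $F$ in $E_1$ has its value in $[a,a+s]\cup[b,b+s]$;\label{I1}
\item $H_*(F^b\cap E_1,F^a\cap E_1)\ne0$;\label{I2}
\item $\alpha\otimes\iota\colon W_{\le D}\otimes C\to C'$ is equivariantly null-homotopic.\label{I3}
\end{enumerate}
Then there are $D+1$ consecutive integers, each of which is the Morse index of a critical point of $F$.
\end{lemma}
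\begin{proof}
Fix $r\ge\dim E_p+2$. For a complex $X$ of $\F G$-modules put
\[
\HH(X)=H_r(W\otimes_GX).
\]
This functor preserves quasi-isomorphisms, and short exact sequences give long exact sequences in the variable $r$. If the homology of $X$ consists of free modules in degrees at most $\dim E_p$, then the groups in degrees $r-1,r,r+1$ vanish. In that case we call $X$ \emph{negligible}.

The action on $E_p\setminus E_1$ is free. By the localization theorem of Smith theory \cite{tD}, $\HH(C)$ is therefore the equivariant homology in degree $r$ of the fixed pair. This is isomorphic to the direct sum of the groups in \ref{I2}. Hence $\HH(C)\ne0$.

Let $X\to\tau_dX$ be the canonical truncation, which preserves homology in degrees at most $d$ and has no homology above $d$. If $\HH(X)\ne0$, define
\[
\rho(X)=\min\{d:\ \HH(X)\to\HH(\tau_dX)\text{ is not zero}\}.
\]
The map is nonzero for every $d\ge\rho(X)$. We prove two claims.
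\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d$ is not the index of a critical point, then $\iota$ induces an isomorphism $\HH(\tau_dC)\to\HH(\tau_dC')$. In particular, taking $d>\dim E_p$, the map $\HH(\iota)$ is an isomorphism.\label{S1}
\item $\rho(C')\ge\rho(C)+D+1$.\label{S2}
\end{enumerate}

To prove \ref{S1}, note that every pair of sublevel sets of $F$ has zero homology in degree $d$. Hence $\tau_d$ takes the short exact sequence of any triple of sublevel sets to an exact triangle. Consider a pair of sublevel sets containing a single critical level, with no critical point in $E_1$. The group $G$ permutes the critical points freely, so the homology of the pair is free, and its truncation is negligible. By induction on the number of critical levels and by \ref{I1}, the truncations of
\[
Z=C_*(F^{b+s},F^b)\qquad\text{and}\qquad Z'=C_*(F^{a+s},F^a)
\]
are negligible. Now $\iota$ is the composition $C\to C_*(F^{b+s},F^a)\to C'$. The first map is injective with cokernel $Z$, and the second is surjective with kernel $Z'$. This gives \ref{S1}.

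To prove \ref{S2}, let $K$ be the mapping cone of $\alpha\colon W_{\le D}\to\F$. Its homology is concentrated in degree $D+1$. By \ref{I3}, the map $\iota$ factors equivariantly as $C\to K\otimes C\to C'$. Put $d=\rho(C)-1$ and $d'=d+D+1$. By the Künneth formula, $K\otimes C\to K\otimes\tau_dC$ is an isomorphism in homology up to degree $d'$, and its target has no homology above $d'$. So $K\otimes\tau_dC$ is the truncation $\tau_{d'}(K\otimes C)$ in the derived category. It follows that the map $C\to C'\to\tau_{d'}C'$ factors there as
\[
C\longrightarrow\tau_dC\longrightarrow K\otimes\tau_dC\longrightarrow\tau_{d'}C'.
\]
The first arrow induces zero on $\HH$, because $d<\rho(C)$. Since $\HH(\iota)$ is surjective, the map $\HH(C')\to\HH(\tau_{d'}C')$ is zero. Thus $\rho(C')>d'$, which is \ref{S2}.

Finally, let $\rho(C)\le d<\rho(C')$. Then $\HH(C)\to\HH(\tau_dC)$ is nonzero, while $\HH(C')\to\HH(\tau_dC')$ is zero. By \ref{S1}, $d$ is the index of a critical point. By \ref{S2}, there are at least $D+1$ such $d$.
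\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Assume \ref{c:reg}, \ref{c:inf}, and either \ref{c:hyp} or \ref{c:ell}. Suppose that $\Sol$ is finite and $\mathfrak h\ge2$. Then there is $\theta>0$ such that, for every sufficiently large prime $p$, there are $\lfloor\theta p\rfloor$ consecutive integers each of which is carried by a $p$-periodic solution. In particular, \eqref{eq:HS} has at least
\[
\frac{\lfloor\theta p\rfloor}{2n+1}-\NN(1)
\]
subharmonics of order $p$.
\end{theorem}
\begin{proof}
The function $\tilde A_1$ has the same critical groups as $A_1$, and its total homology is one-dimensional. If all nonzero critical groups lay at the same level, we would have $\mathfrak h=1$. So there are two critical values $a_1\ne a_2$ at which some critical group is nonzero. Choose $\delta>0$, with $4\delta\le\abs{a_1-a_2}$, such that $a_i$ is the only critical value in $[a_i-\delta,a_i+\delta]$ for $i=1,2$.

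Let $m$ and $\beta$ be given by Proposition~\ref{prop:approx} for $\epsilon=\delta/10$, and put
\[
\theta=\min\Bigl\{\frac{\delta}{4\beta},\frac1{4m}\Bigr\},\qquad D=\lfloor\theta p\rfloor-1,\qquad M=\frac{2p}m .
\]
For large $p$ we have $D\ge1$ and $\lceil p/m\rceil+3D\le M<p$. By \ref{B2}, the numbers $c_\Gamma$ lie in an interval of length $p\delta/5$. Hence, for one of the two choices $a_*\in\{a_1,a_2\}$, none of them lies in $[p(a_*-\delta),p(a_*+\delta)]$. We set
\[
a=p(a_*-\delta),\qquad b=p\Bigl(a_*+\frac\delta2\Bigr),\qquad s=\frac{p\delta}2,\qquad\eta=\frac{p\delta}8 .
\]
Then $2\eta+(D+1)\beta\le s$, and no $c_\Gamma$ lies in $[a,b+s]$.

Let $F$ be an invariant Morse approximation of $\tilde A_p$, as in Lemma~\ref{lem:morse}. We check the assumptions of Lemma~\ref{lem:indices} when $F$ is close enough to $\tilde A_p$.

The critical values of $F|_{E_1}$ are close to those of $p\tilde A_1$, which gives \ref{I1}. For small $\gamma>0$ we have the inclusions
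\[
\bigl((p\tilde A_1)^{b-\gamma},(p\tilde A_1)^{a-\gamma}\bigr)\subset(F^b\cap E_1,F^a\cap E_1)\subset\bigl((p\tilde A_1)^{b+\gamma},(p\tilde A_1)^{a+\gamma}\bigr).
\]
Their composition is an isomorphism in rational homology, between nonzero groups. The integral homology of the middle pair is finitely generated, so its homology over $\F$ is nonzero too. This gives \ref{I2}. Finally, $\abs{B_\Gamma-F}\le\eta$ by \ref{B2}, so \ref{I3} follows from Lemma~\ref{lem:null}.

Thus $F$ has critical points with $D+1$ consecutive indices. Along a subsequence of approximations these indices are the same. By Lemmata~\ref{lem:action} and~\ref{lem:morse}, the corresponding $\lfloor\theta p\rfloor$ consecutive integers are carried by $p$-periodic solutions. Each solution carries at most $2n+1$ of them. Since $p$ is prime, the solutions not in $\Sol$ have order $p$.
\end{proof}

\begin{corol}\label{cor:twist}
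Assume \ref{c:reg}, \ref{c:0}, \ref{c:inf}, and either \ref{c:hyp} or \ref{c:ell}, with $\Sol$ finite. If $i_0\ne i_\infty$ or $\mi_0\ne\mi_\infty$, the conclusions of Theorem~\ref{th:main} hold.
\end{corol}
\begin{proof}
If $\mathfrak h\ge2$ we apply Theorem~\ref{th:main}. Otherwise $i_0=i_\infty$, so that $\mi_0\ne\mi_\infty$, and all nontrivial solutions in $\Sol$ have degree zero. Then $\chi\ne0$ between $\mi_0$ and $\mi_\infty$, and the consecutive integers are provided by \eqref{eq:window}.
\end{proof}

This is part (i) of the Theorem in the Introduction.

\begin{remark}[Growth and rotation interval]
Let $\mathcal G(x)$ be the number of subharmonics of order at most $x$. Under the assumptions of Theorem~\ref{th:main} or Corollary~\ref{cor:twist}, summing over primes gives $\mathcal G(x)\ge cx^2/\log x$ for large $x$. Moreover, mean indices per period are bounded by \ref{c:reg}. By \eqref{eq:bott}, and passing to a subsequence of primes, we see that those of the periodic solutions are dense in an interval of length $\theta$.

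If $\ell>0$, we have $\limsup_{x\to\infty}\mathcal G(x)/x^2>0$ under \ref{c:reg} and \ref{c:inf} alone. Indeed, the $k$ with $\det(I-P^k)\ne0$ contain an arithmetic progression. So Theorem~\ref{th:all} gives $\sum_{j\ge1}\mathcal G(x/j)=\sum_{k\le x}\NN(k)\ge cx^2$ for large $x$, which excludes $\mathcal G(x)=o(x^2)$.
\end{remark}

\section{Behaviour at infinity and second order systems}\label{sec:inf}

We prove Proposition~\ref{prop:approx}, treating the two cases separately. In each case we first make a constant linear symplectic change of variables, and then form the discrete action.

\subsection*{Hyperbolic behaviour at infinity}

Assume \ref{c:hyp}. The stable and unstable spaces of $P$ are transverse Lagrangian subspaces. So we can choose coordinates in which
\[
P(x,y)=\bigl(\Lambda x,(\Lambda^{\mathsf T})^{-1}y\bigr),\qquad\norm\Lambda<1 .
\]
The Poincaré map $\phi$ of \eqref{eq:HS} satisfies $\phi(z)=Pz+o(\abs z)$.

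We group the variables of $E_k$ by periods, setting
\[
w_i=(y_{iN},z_{iN+1},\dots,z_{(i+1)N-1},x_{(i+1)N}),\qquad i\in\Z/k\Z .
\]
Then $A_k=\sum_i\bigl[S(w_i)-\scal{x_{iN}}{y_{iN}}\bigr]$, where
\[
S(w_0)=\sum_{j=0}^{N-1}\bigl[\scal{y_j}{x_{j+1}}-f_j(x_{j+1},y_j)\bigr]-\sum_{j=1}^{N-1}\scal{x_j}{y_j}.
\]
By \eqref{eq:gen}, if the derivatives of $S$ with respect to $z_1,\dots,z_{N-1}$ vanish, then
\begin{equation}\label{eq:block}
\phi(\partial_{y_0}S,y_0)=(x_N,\partial_{x_N}S).
\end{equation}
In particular, the critical points of the quadratic part of $S$ correspond to the solutions of $P(0,y_0)=(x_N,0)$. There is only the zero solution, so $S$ is admissible.

The first step is to make the coupling between consecutive periods bounded. Fix $\gamma>0$ with $(\norm\Lambda+\gamma)(1+\gamma)<1$. For a smooth function $\psi\colon\R^{2n}\to[0,1]$ with $\abs z\abs{\nabla\psi(z)}\le\gamma$, put
\[
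U(z)=\psi(z)\scal xy,\qquad\tilde A_k=\sum_{i\in\Z/k\Z}\bigl[S(w_i)-U(z_{iN})\bigr].
\]

\begin{lemma}\label{lem:bound}
There is $R_0$, independent of $k$ and $\psi$, such that every critical point of $\tilde A_k$ satisfies $\abs{x_{iN}},\abs{y_{iN}}\le R_0$ for all $i$.
\end{lemma}
\begin{proof}
Let $\mu$ be the largest of these norms. Put $\xi_i=\partial_yU(z_{iN})$ and $\eta_i=\partial_xU(z_{iN})$, so that $\abs{\xi_i},\abs{\eta_i}\le(1+\gamma)\mu$. By \eqref{eq:block},
\[
\phi(\xi_i,y_{iN})=(x_{(i+1)N},\eta_{i+1}).
\]
Therefore $x_{(i+1)N}=\Lambda\xi_i+e'$ and $y_{iN}=\Lambda^{\mathsf T}(\eta_{i+1}+e'')$. The errors satisfy $\abs{e'},\abs{e''}\le\gamma(1+\gamma)\mu+C$, with $C$ depending only on $\phi$ and $\gamma$. Hence $\mu\le(\norm\Lambda+\gamma)(1+\gamma)\mu+C$.
\end{proof}

We fix a compactly supported $\psi$ equal to one on the ball of radius $2R_0+1$. It can be taken as a slowly varying function of $\log\abs z$. Lemma~\ref{lem:bound} applies both to this $\psi$ and to $\psi\equiv1$. So $\tilde A_k$ and $A_k$ have the same critical points and agree near them. Since $U$ has compact support, $\tilde A_k$ is admissible. It is invariant, and $\tilde A_k|_{E_1}=k\tilde A_1$.

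\begin{proof}[Proof of Proposition~\ref{prop:approx} under \ref{c:hyp}]
For $l\ge1$ consider the admissible function
\[
S_l(w_0,\dots,w_{l-1})=\sum_{i=0}^{l-1}S(w_i)-\sum_{i=1}^{l-1}U(z_{iN}).
\]
By mollifying and perturbing, we fix a smooth admissible Morse function $S_l'$ with $\abs{S_l'-S_l}\le1$. Put $C_0=\sup\abs U+3$, and choose $m\ge3$ with $4C_0/m\le\epsilon$. Let $\beta>0$ exceed the difference between any two critical values of $S_l'$, for every $l\le m$. These choices do not involve $p$.

Let $\Gamma\in\PP(2p/m)$. If we remove from $\tilde A_p$ the terms $U(z_{iN})$ with $i\in\Gamma$, we obtain a sum of $\abs\Gamma$ functions $S_l$, with $l\le m$, in disjoint groups of variables. We replace each $S_l$ with $S_l'$ and subtract $C_0\abs\Gamma$. The result is $B_\Gamma$.

The construction is equivariant. Adding a cut removes one term $U$ and replaces one block with two, so it changes the sum of the $S_l'$ by at most $C_0$. This gives \ref{B1}. Moreover,
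\[
\lvert B_\Gamma-\tilde A_p\rvert\le2C_0\abs\Gamma\le\epsilon p .
\]
Let $c_\Gamma$ be the level at which the generator of the total homology of $B_\Gamma$ first appears. This minimax value is $1$-Lipschitz with respect to the uniform distance, so \ref{B2} holds.

To prove \ref{B3} we use the Morse complex over $\F$, filtered by critical values, which computes the homology of pairs of sublevel sets \cite{Sch}. By Barannikov's normal form \cite{Bar}, the complex of $S_l'$ splits, as a filtered complex, into one line and a sum of elementary complexes $\F\xrightarrow{\ \cong\ }\F$. Each elementary complex has a contraction that raises the filtration by at most $\beta$.

For the product metric, the Morse complex of $B_\Gamma$ is the tensor product of those of the blocks, with the filtration shifted by $-C_0\abs\Gamma$. So it is the sum of one line, lying at the level $c_\Gamma$, and of tensor products with at least one elementary factor. Contracting that factor alone, we contract such a product while raising the filtration by at most $\beta$. Hence the map in \ref{B3} is null-homotopic on these summands. The remaining line does not contribute, because $c_\Gamma\notin[a,b+\beta]$.
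\end{proof}

\subsection*{Elliptic behaviour at infinity}

Assume \ref{c:ell}. We choose coordinates in which $P$ acts as a rotation on the plane of the first components $(x^1,y^1)$, and preserves the span of the other coordinates. Let $\pi$ be the projection onto that plane, so that $\abs{\pi Pz}=\abs{\pi z}$.

Here we take $\tilde A_k=A_k$, and $B_\Gamma$ will not depend on $\Gamma$. Property \ref{B3} comes from the classical argument of displacing the support of the nonlinearity, cf.~\cite{HZ,Ush}.

\begin{proof}[Proof of Proposition~\ref{prop:approx} under \ref{c:ell}]
By the last formula in \eqref{eq:gen} and the decay of $h$,
\begin{equation}\label{eq:decay}
f_j(x',y)-q_j(x',y)\to0\qquad\text{as }\abs{(x',y)}\to\infty .
\end{equation}
So there are compactly supported $C^2$ functions $u_j$, with $u_{j+N}=u_j$, such that $\abs{f_j-q_j-u_j}\le\epsilon/N$. Put
\[
u(w)=\sum_ju_j(x_{j+1},y_j),\qquad B=Q_p-u .
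\]
Then $B$ is invariant and $\abs{B-A_p}\le\epsilon p$. We take $m=3$, $B_\Gamma=B$ and $c_\Gamma=0$. It remains to prove \ref{B3} with $\beta$ independent of $p$.

Let $\kappa\colon\R\to\R$ be smooth and compactly supported. For $s\in[0,1]$ define
\[
B_s=Q_p-su+\kappa(x_0^1).
\]
Let $\Omega$ be the closed set of those $w$ such that $(x_{j+1},y_j)\in\supp u_j$ for some $j$. We claim that $\kappa$ can be chosen, independently of $p$, so that no $B_s$ has a critical point in $\Omega$.

Given a critical point of $B_s$, put $\zeta_j=z_j$ for $0\le j<pN$. Let $\zeta_{pN}$ be the point obtained from $z_0$ by subtracting $\kappa'(x_0^1)$ from its component $y^1$. The critical point equations show the following, for each $0\le j<pN$. If $(x_{j+1},y_j)\notin\supp u_j$, then $\zeta_{j+1}=\phi_j^0(\zeta_j)$. Otherwise $\abs{\zeta_j},\abs{\zeta_{j+1}}\le R_1$, where $R_1$ depends only on the $q_j$ and the $u_j$.

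Suppose that the critical point is in $\Omega$. Before the first step of the second kind, and after the last one, the sequence $\zeta_j$ follows the linear system. Since $\abs{\pi\,\cdot}$ is preserved over each full period, we get
\[
\abs{\pi\zeta_0},\abs{\pi\zeta_{pN}}\le R_2,
\]
with $R_2$ independent of $p$, $s$ and $\kappa$. Thus $\abs{x_0^1}\le R_2$ and $\abs{\kappa'(x_0^1)}\le2R_2$. The claim follows if we choose $\kappa'>2R_2$ on $[-R_2,R_2]$.

The function $u$ is bounded and supported in $\Omega$. On $\Omega$ the norm $\abs{\nabla B_s}$ is bounded away from zero, by the claim and because $Q_p$ is nondegenerate. Hence $u\nabla B_s/\abs{\nabla B_s}^2$, extended by zero outside $\Omega$, is a bounded $C^1$ vector field depending on $s$. Its flow $\Xi_s$ satisfies $B_s\circ\Xi_s=B_0$. Since $B=B_1-\kappa(x_0^1)$ and $B_0=Q_p+\kappa(x^1_0)$, we obtain
\[
\abs{B\circ\Xi_1-Q_p}\le\beta/2,\qquad\text{where }\beta=4\sup\abs\kappa .
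\]
So the inclusion in \ref{B3} factors through a pair homeomorphic to $(Q_p^{b+\beta/2},Q_p^{a+\beta/2})$. This pair has no homology if $0\notin[a,b+\beta]$.
\end{proof}

\subsection*{Second order systems}

Consider the equation
\begin{equation}\label{eq:second}
\ddot x+b(t)x+D_xv(t,x)=0,\qquad x\in\R^n,
\end{equation}
where $b$ is symmetric. We suppose that the Hamiltonian $H=\frac12\abs y^2+\frac12\scal{b(t)x}x+v(t,x)$ satisfies \ref{c:reg} and \ref{c:inf}. Theorem~\ref{th:all} applies directly, and so does Theorem~\ref{th:main} in the hyperbolic case. In the elliptic case $h=v(t,x)$ does not decay in the direction of $y$, but it is enough that it decays in $x$.

\begin{corol}
For equation \eqref{eq:second}, Theorem~\ref{th:main} and Corollary~\ref{cor:twist} remain true if the decay of $h$ in \ref{c:ell} is replaced by the condition that $v(t,x)\to0$ as $\abs x\to\infty$, uniformly in $t$.
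\end{corol}
\begin{proof}
The decay of $h$ was used only for \eqref{eq:decay}. By \eqref{eq:gen}, $f_j-q_j$ is the integral of $v(t,x_s(t))$ over $s\in[0,1]$ and $t\in[j/N,(j+1)/N]$, where $x_s$ is the position along the relevant trajectory of $H^s$. Fix $s$, and let the boundary data tend to infinity. We divide the trajectories by the norm of their initial values. Along a subsequence they converge uniformly to a nonzero solution of $\ddot x+b(t)x=0$, whose position has only isolated zeros. So $\abs{x_s(t)}\to\infty$ for almost every $t$. Since $v$ is bounded, \eqref{eq:decay} follows by dominated convergence.
\end{proof}

\begin{remark}\label{rem:open}
We have not proved the linear bound in the whole class \ref{c:inf}. When $\ell=0$ and $P$ has eigenvalues on the unit circle, two cases remain: that of a remainder that does not decay, and that in which all Jordan blocks of $P$ on the unit circle have size at least two. The constant $\theta$ of Theorem~\ref{th:main} depends on the actions of the $T$-periodic solutions and on the size of the nonlinear region, and we do not estimate it in terms of $\abs{\mi_\infty-\mi_0}$. Finally, for composite $k$, Theorem~\ref{th:all} counts $kT$-periodic solutions without asserting that their order is $k$.
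\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Abb} A. Abbondandolo, \emph{Morse Theory for Hamiltonian Systems}, Chapman \& Hall/CRC, 2001.

\bibitem{ACPS} H. Alizadeh, D. Cristofaro-Gardiner, A. Pirnapasov and E. Shelukhin, The topology of the mean action spectrum, arXiv:2611.22145.

\bibitem{All} S. Allais, On the Hofer--Zehnder conjecture on $\mathbb{CP}^d$ via generating functions, \emph{Internat. J. Math.} 33 (2022).

\bibitem{AZ} H. Amann and E. Zehnder, Periodic solutions of asymptotically linear Hamiltonian systems, \emph{Manuscripta Math.} 32 (1980), 149--189.

\bibitem{Ban} V. Bangert, Closed geodesics on complete surfaces, \emph{Math. Ann.} 251 (1980), 83--96.

\bibitem{Bar} S. Barannikov, The framed Morse complex and its invariants, \emph{Adv. Soviet Math.} 21 (1994), 93--115.

\bibitem{BF} V. Benci and D. Fortunato, Estimate of the number of periodic solutions via the twist number, \emph{J. Differential Equations} 133 (1997).

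\bibitem{Chang} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkhäuser, 1993.

\bibitem{Chap} M. Chaperon, Une idée du type ``géodésiques brisées'' pour les systèmes hamiltoniens, \emph{C. R. Acad. Sci. Paris} 298 (1984), 293--296.

\bibitem{CZ} C. Conley and E. Zehnder, Morse-type index theory for flows and periodic solutions for Hamiltonian equations, \emph{Comm. Pure Appl. Math.} 37 (1984), 207--253.

\bibitem{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem{GM} P. Gidoni and A. Margheri, Lower bound on the number of periodic solutions for asymptotically linear planar Hamiltonian systems, \emph{Discrete Contin. Dyn. Syst.} 39 (2019); arXiv:1805.11041.

\bibitem{Gur} B. Z. Gürel, Periodic orbits of Hamiltonian systems linear and hyperbolic at infinity, \emph{Pacific J. Math.} 271 (2014), 159--182.

\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic Invariants and Hamiltonian Dynamics}, Birkhäuser, 1994.

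\bibitem{Li} M. Li, Periodic points of Hamiltonian diffeomorphisms equal to nondegenerate linear maps at infinity, arXiv:2510.27193.

\bibitem{Long} Y. Long, \emph{Index Theory for Symplectic Paths with Applications}, Birkhäuser, 2002.

\bibitem{MRZ} A. Margheri, C. Rebelo and F. Zanolin, Maslov index, Poincaré--Birkhoff theorem and periodic solutions of asymptotically linear planar Hamiltonian systems, \emph{J. Differential Equations} 183 (2002), 342--367.

\bibitem{Mas} L. Masci, A Poincaré--Birkhoff theorem for asymptotically unitary Hamiltonian diffeomorphisms, arXiv:2403.01855.

\bibitem{Maz} M. Mazzucchelli, Symplectically degenerate maxima via generating functions, \emph{Math. Z.} 275 (2013), 715--739.

\bibitem{RS} J. Robbin and D. Salamon, Phase functions and path integrals, in \emph{Symplectic Geometry}, London Math. Soc. Lecture Note Ser. 192, Cambridge Univ. Press, 1993, 203--226.

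\bibitem{Sch} M. Schwarz, \emph{Morse Homology}, Birkhäuser, 1993.

\bibitem{She} E. Shelukhin, On the Hofer--Zehnder conjecture, \emph{Ann. of Math.} 195 (2022), 775--839.

\bibitem{Ush} M. Usher, Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds, \emph{Israel J. Math.} 184 (2011), 1--57.

\bibitem{Was} A. Wasserman, Equivariant differential topology, \emph{Topology} 8 (1969), 127--150.

\end{thebibliography}

\end{document}
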